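# Crystalline order for hard rectangles of aspect ratio two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lattice gas of hard $m\times 2m$ rectangles on $\mathbb Z^2$, both orientations being allowed. Its close packings slide and have positive entropy. We prove that the gas nevertheless crystallizes, for every $m\ge 2$. At high fugacity, under every periodic Gibbs measure, nearly all the rectangles have their corner in a single coset of $m\mathbb Z^2$. This establishes, for aspect ratio two, the sublattice order found numerically by Kundu and Rajesh. The main tool is a chessboard-type estimate for the dense monomer–dimer model which holds under arbitrary boundary conditions.

## 1 Introduction

### 1.1 Packings of rectangles on the square lattice

An integer $m\ge2$ is fixed throughout. Intervals are intervals of integers, and distances and diameters refer to the $\ell^\infty$ norm.

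**Definition 1.1.** A *brick* with corner $p\in\mathbb Z^2$ is one of the two sets $p+[0,2m)\times[0,m)$ and $p+[0,m)\times[0,2m)$. Its *class* is the residue of $p$ in $(\mathbb Z/m\mathbb Z)^2$. A *packing* is a set of pairwise disjoint bricks.

**Definition 1.2.** The law $\mu$ of a random packing $\omega$ is a *Gibbs measure* at fugacity $z>0$ if the following holds for every finite set $\mathcal B$ of bricks. Given $\omega\setminus\mathcal B$, the probability that $\omega\cap\mathcal B=\eta$ is proportional to $z^{|\eta|}$ when $\eta\cup(\omega\setminus\mathcal B)$ is a packing, and is zero otherwise. The measure is *periodic* if it is invariant under a finite-index subgroup of translations.

Two families of packings cover the whole lattice. Any domino tiling, enlarged $m$ times, gives a tiling by bricks of a single class; these tilings have positive entropy. One may also stack rows of horizontal bricks and slide each row independently. Close packing alone therefore does not force the bricks into one class.

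We shall also use the monomer–dimer model. The edges of a matching $\sigma$ of a graph are called *dimers*, the uncovered vertices are called *monomers*, and $M(\sigma)$ is the number of monomers. On a finite graph $G$, the model gives $\sigma$ the probability $w^{M(\sigma)}/Z_G(w)$. Thus $Z_G(0)$ counts the perfect matchings. We denote by $h=0.29156\ldots$ Catalan's constant divided by $\pi$. By Kasteleyn [14],
$$Z_{[0,n)^2}(0)=e^{hn^2+o(n^2)}\qquad(n\text{ even}).\tag{1}$$

### 1.2 Contents

Kundu & Rajesh [16] determined by simulation the phase diagram of hard $m\times mk$ rectangles for small $m$ and $k$. For $k\ge2$ they found a solid-like phase at the highest densities, in which the rectangles select one of the $m^2$ classes. To our knowledge, this order has not been proved for any pair $m,k\ge2$.

The existing high-fugacity methods do not apply. Those of Jauslin & Lebowitz [13], He & Jauslin [10] and Mazel, Stuhl & Suhov [17] require finitely many close packings, and exclude sliding. Hadas & Peled [8] treat a sliding model, the $2\times2$ squares, by reflection positivity. The order they obtain is columnar: translation symmetry is broken in one direction only. For bricks, the usual proof of reflection positivity fails, because a line can cut a brick into unequal parts. Moreover, the phase to be perturbed is the dimer model, which is critical.

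We prove sublattice order for $k=2$ and every $m\ge 2$ (Theorem 4.1). For $z$ large, under any periodic Gibbs measure, the bricks of one class almost surely cover a proportion at least $1-z^{-1/(4m+6)}$ of the lattice.

In Section 2, we encode a packing by a matching, its *trace*, together with a field of offsets. The interfaces between classes impose monomers and missing dimers on the trace. They can be erased without changing the number of bricks (Proposition 2.4).

In Section 3, we show that these marks are unlikely in the monomer–dimer model, whatever the boundary condition (Proposition 3.2). The error term is much smaller than the perimeter of the region. This precision is needed because a line along which bricks have slid costs only a bounded amount per unit length, however large $z$ is.

In Section 4, we state and prove the main theorem. We deduce that there are at least $m^2$ phases (Corollary 4.2), and we identify their limit as $z\to\infty$ (Proposition 4.3). Our method does not cover the aspect ratios $k\ge3$; see Section 4.4.

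#### Other references on dense lattice gases

Nematic order at intermediate densities was proved by Disertori & Giuliani [4] for long rods; see He [9] for rods and rectangles. The case $m=1$ of our model is the monomer–dimer model, which has no phase transition by Heilmann & Lieb [11].

Three classical ideas enter our proof. Translating the interior of a contour goes back to Dobrushin [5]. Reflection positivity was applied to monomer–dimer systems by Heilmann & Lieb [12]. The comparison of boundary conditions through the alternating paths of two independent matchings is used by van den Berg [1]. His argument stops the paths at monomers, and so operates at distances which are powers of $z$. We need distances which are powers of $\log z$.

## 2 Joint construction of a matching and a field of offsets

### 2.1 Construction of the trace

We use a second copy of $\mathbb Z^2$, whose elements are called *sites*. The site $v$ stands for the point $mv$. We set $Q_v=mv+[0,m)^2$ and $Q(U)=\bigcup_{v\in U}Q_v$.

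A brick contains exactly two points $mv,mv'$ of $m\mathbb Z^2$, and the sites $v,v'$ are neighbors. The brick can be written in a unique way as
$$(Q_v\cup Q_{v'})-u,\qquad u\in[0,m)^2 .$$
We call $\{v,v'\}$ its *dimer* and $u$ its *offset*. Its class is $-u$. The dimers of the bricks of a packing $\omega$ form a matching $\sigma(\omega)$, the *trace* of $\omega$.

Let $u(v)=(a(v),b(v))$ be the offset of the brick containing $mv$, with $u(v)=(0,0)$ if $v$ is a monomer. The trace and the field $u$ determine the packing. An edge whose ends have different values of $u$ is a *jump*. A jump is never a dimer.

**Lemma 2.1.** *If $v$ is not a monomer, then $a(v+e_1)\le a(v)$ and $b(v+e_2)\le b(v)$.*

**Proof.** We treat $a$, and may assume that $v+e_1$ is not a monomer. The squares $Q_v-u(v)$ and $Q_{v+e_1}-u(v+e_1)$ are disjoint, and both meet the horizontal line through $mv$. On this line the first lies to the left of the second. It ends at $mv_1+m-a(v)-1$, and the second starts at $mv_1+m-a(v+e_1)$. $\square$

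### 2.2 Contours

**Definition 2.2.** A site is *incorrect* if the $5\times5$ square centered at it contains a monomer or a jump. A *contour* is a connected component of the set of incorrect sites. The *hull* of a finite contour is its union with the finite components of its complement.

The centers of the $5\times5$ squares containing a given monomer or jump form a rectangle which contains that monomer or jump. Hence:

$$\text{a monomer or jump in the }5\times5\text{ square around }v\text{ lies in the contour of }v.\tag{2}$$

We identify $[0,m)^2$ with $(\mathbb Z/m\mathbb Z)^2$. To a finite contour $K$ we associate a function $u_K:\mathbb Z^2\to(\mathbb Z/m\mathbb Z)^2$. It vanishes far from $K$, has the same increments as $u$ along the edges with both ends in $K$, and has increment zero along all other edges.

Such a function exists because the prescribed increments sum to zero around each face. Indeed, if one of them is nonzero, the four corners of the face belong to $K$ by (2). The function $u_K$ vanishes outside the hull of $K$. For a finite family $\mathcal K$ of finite contours, put $u_{\mathcal K}=\sum_{K\in\mathcal K}u_K$. The jumps of $u_{\mathcal K}$ are exactly the jumps of $u$ lying in the contours of $\mathcal K$.

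A site $v$ is *special* if it is a monomer, or $a(v+e_1)\ne a(v)$, or $b(v+e_2)\neq b(v)$. Its *label* records whether it is a monomer, together with these two increments modulo $m$. There are at most $2m^2$ labels. The labeled special sites of the contours of $\mathcal K$ determine their monomers. They also determine $u_{\mathcal K}$: sum the first increments along rows and the second along columns.

**Lemma 2.3.** *A finite contour contains a number $M\ge1$ of monomers, and at most $(2m+1)M$ special sites.*

**Proof.** Since $K$ is connected, $u-u_K$ is constant on $K$. Adding this constant to $u_K$ gives a function $(a',b')$ with values in $[0,m)^2$. It equals $u$ on $K$, has all its jumps in $K$, and is constant far from $K$.

By Lemma 2.1, $a'$ can increase from $v$ to $v+e_1$ only if $v$ is a monomer of $K$. So there are at most $M$ increases, of total size at most $(m-1)M$. The increments of $a'$ sum to zero on each row, so there are at most $(m-1)M$ decreases. The same holds for $b'$ on columns, which gives the bound $M+2mM$.

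If $M=0$, then $a'$ and $b'$ are constant. In that case $K$ contains neither a monomer nor a jump, which contradicts (2). $\square$

### 2.3 Erasing contours

Let $V$ be a square of sites with even side and with lower left corner in $2\mathbb Z^2$. Let $\omega^\circ$ be the tiling by the horizontal bricks with corners in $2m\mathbb Z\times m\mathbb Z$. We denote by $\Omega_V$ the finite set of packings which contain all the bricks of $\omega^\circ$ lying outside $Q(V)$.

Fix a finite set $\Lambda$ of sites. For $\omega\in\Omega_V$, let $\mathcal K$ be the family of contours whose hull meets $\Lambda$. Define $\Psi(\omega)$ by translating each brick by $u_{\mathcal K}(v)\in[0,m)^2$, where $v$ is an end of its dimer. The two ends give the same vector, since a dimer is not a jump.

**Proposition 2.4.**

*(i) $\Psi(\omega)$ belongs to $\Omega_V$ and has as many bricks in $Q(V)$ as $\omega$.*

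*(ii) The pair $(\Psi(\omega),u_{\mathcal K})$ determines $\omega$.*

*(iii) Suppose that the $3\times3$ square around $v$ is contained in $\Lambda$. Then all bricks of $\Psi(\omega)$ meeting $Q_v$ have class $0$, and the traces of $\omega$ and $\Psi(\omega)$ agree on the edges at $v$.*

**Proof.** The field $u$ is the sum of all the $u_K$, because the two functions have the same increments and vanish far away. If the hull of a contour $K'$ meets another contour $K$, then it contains the hull of $K$. Hence the hull of a contour outside $\mathcal K$ meets neither $\Lambda$ nor any contour of $\mathcal K$. It follows that
$$u_{\mathcal K}(v)=u(v)\quad\text{if }v\text{ lies in }\Lambda\text{ or in a contour of }\mathcal K.\tag{3}$$

Suppose that $\|v-v'\|_\infty\le2$ and $u_{\mathcal K}(v)\ne u_{\mathcal K}(v')$. A shortest path from $v$ to $v'$ then contains a jump lying in some $K\in\mathcal K$. By (2), both $v$ and $v'$ belong to $K$. Thus
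$$\|v-v'\|_\infty\le2,\ \ u_{\mathcal K}(v)\ne u_{\mathcal K}(v')\quad\Longrightarrow\quad u_{\mathcal K}=u\text{ at }v\text{ and at }v'.\tag{4}$$

(i) The half-brick $Q_v-u(v)$ is sent to $Q_v-u(v)+u_{\mathcal K}(v)$, which lies in $mv+(-m,2m)^2$. Half-bricks of sites at distance at least $3$ therefore have disjoint images. For two distinct closer sites $v,v'$, either the translations are equal, or the images are $Q_v$ and $Q_{v'}$ by (4). So $\Psi(\omega)$ is a packing. There is no jump between sites outside $V$, so $u_{\mathcal K}$ vanishes outside $V$. The bricks outside $Q(V)$ do not move, and the others must remain in $Q(V)$.

(ii) Let $\omega_1,\omega_2$ give the same pair. Let $R$ be a brick of their common image, and $R_i$ the brick of $\omega_i$ sent to $R$. Let $v_i$ be the left or lower end of the dimer of $R_i$. The corner of $R$ is within distance $m-1$ of both points $mv_i$, so $\|v_1-v_2\|_\infty\le1$.

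If $u_{\mathcal K}(v_1)\ne u_{\mathcal K}(v_2)$, then (4), applied in $\omega_i$, shows that the corner of $R$ is $mv_i$. This gives $v_1=v_2$, a contradiction. The two translations are thus equal, and $R_1=R_2$.

(iii) A half-brick whose image meets $Q_v$ comes from a site at distance at most $1$ from $v$. By (3), every brick covering such a site is moved to class $0$ and keeps its dimer. $\square$

## 3 The monomer–dimer model near close packing

From now on we set
$$w=z^{-1/2},\qquad L=\log(1/w),\qquad D=\lceil L^{25}\rceil,\qquad \kappa=D^{3/4}.$$
The fugacity $z$ is assumed large enough in terms of $m$. The letters $c,C$ denote positive constants depending at most on $m$.

The *state* $s_v\in\{0,\pm e_1,\pm e_2\}$ of a site in a matching is $0$ if $v$ is a monomer. Otherwise $\{v,v+s_v\}$ is the dimer at $v$.

### 3.1 Estimates on the torus

Let $T=(\mathbb Z/N\mathbb Z)^2$ with $N$ even, and let $\mathbb P$ be the monomer–dimer measure on $T$. Cut $T$ into two equal halves by a pair of lines bisecting edges. Given the dimers crossing these lines, the two halves are independent and their laws are mirror images. So $\mathbb P$ is reflection positive, and the same holds for $\mathbb P\otimes\mathbb P$.

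Suppose that $2\ell$ divides $N$, and partition $T$ into $\ell\times\ell$ blocks. A nonnegative function $g$ of the states in one block has, by successive reflections, a copy $g^B$ in each block $B$. Put
$$\|g\|=\Big(\mathbb E\prod_B g^B\Big)^{\ell^2/N^2}.$$
The chessboard estimate (Fröhlich, Israel, Lieb & Simon [6]; see also [2, Section 5]) states that, for nonnegative functions $g_B$ of the states in distinct blocks,
$$\mathbb E\prod_B g_B\le\prod_B\|g_B\|.\tag{5}$$
Expanding the product in the definition and applying (5) gives $\|g+g'\|\le\|g\|+\|g'\|$. The same facts hold for $\mathbb P\otimes\mathbb P$. Our reflections also act on the vectors $s_v$; one recovers the usual setting by multiplying the $i$th coordinate of $s_v$ by $(-1)^{v_i}$.

**Proposition 3.1.** *Let $\theta=0.96$, let $e\in\{\pm e_1,\pm e_2\}$ and let $|t|\le1$. For blocks reduced to one site, and for $N$ large enough in terms of $w$ and $t$,*
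$$\|\mathbf 1_{s=0}\|\le w,\qquad\|\mathbf 1_{s\ne e}\|\le\theta,\qquad\big\|\exp(t\langle s,e\rangle)\big\|\le\exp\big(C(|t|^{3/2}+w)\big).\tag{6}$$
*Moreover, for every $x>0$ and $n\ge1$,*
$$Z_{[0,n)^2}(x)\le(e^h+x)^{n^2}.\tag{7}$$

This is deduced from Kasteleyn's formula in the Appendix.

### 3.2 Arbitrary boundary conditions

A *box* is a set $Dp+[0,D)^2$ of sites, with $p\in\mathbb Z^2$. Distances between boxes are distances between their indices $p$. For a set $S$ of boxes, $|S|$ is its number of boxes and $S^{+j}$ is the set of boxes within distance $j$ of $S$. We use the same symbols for the corresponding sets of sites.

A *boundary condition* for a finite set $U$ of sites is a matching $\xi$ made of edges with exactly one end in $U$. The measure $\mathbb P_U^\xi$ is carried by the matchings formed of $\xi$ and of edges inside $U$. It gives a weight $w$ to each monomer of $U$.

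**Proposition 3.2.** *Let $S$ be a finite nonempty set of boxes and $U=S^{+1}$. Let $A$ and $A'$ be disjoint sets of sites of $S$, and choose a unit vector $d_v$ for each $v\in A'$. Set*
$$E=\{s_v=0\text{ for all }v\in A,\ \ s_v\ne d_v\text{ for all }v\in A'\}.$$
*Then, for every boundary condition $\xi$,*
$$\mathbb P_U^\xi(E)\le e^{\kappa|S|}\big(w^{|A|}\theta^{|A'|}\big)^{1/2}.$$

We first need a lemma on alternating paths. The symmetric difference $\sigma\oplus\sigma'$ of two matchings is a union of disjoint paths and cycles. Draw it in the plane, and cut it at the midpoints of the edges leaving a box $B$. A *crossing* of $B$ is a piece inside $B$ which joins two such midpoints. There are at most $2D$ crossings.

Let $Y_i(B)$ be the sum, over the crossings, of the absolute value of the $i$th coordinate of the end-to-end vector. Put $Y(B)=Y_1(B)+Y_2(B)$. This is a function of the states of $\sigma$ and $\sigma'$ in $B$.

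**Lemma 3.3.** *Let $t=D^{-2/3}$, and let $N$ be a large enough multiple of $2D$. Under $\mathbb P\otimes\mathbb P$, with the boxes as blocks, $\|e^{tY(B)}\|\le e^{CD}$.*

**Proof.** A *pattern* is an assignment of states to the sites of $B$ which is consistent along the edges inside $B$. Its dimers may protrude from $B$. Its weight is $W(s)=w^{\#\{v:s_v=0\}}$. Set
$$\Phi_i(s)=\sum_{v\in B}(-1)^{v_1+v_2}\langle s_v,e_i\rangle,\qquad H_i(t)=\sum_sW(s)e^{t\Phi_i(s)},\qquad\zeta=Z_T(w)^{D^2/N^2}.$$

Fix the set $\beta$ of protruding dimers, for which there are at most $2^{4D}$ choices. Let $H_i^\beta(t)$ be the corresponding part of $H_i(t)$. For each box of $T$, choose any pattern with protruding set $\beta$ and reflect it into that box. Each protruding half-dimer meets its mirror image, so these patterns form a matching of $T$. Therefore
$$H_i^\beta(t)^{N^2/D^2}\le Z_T(w)\ \mathbb E\prod_{v\in T}\exp\big(\pm t\langle s_v,e_i\rangle\big)$$
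for some deterministic signs. Since $t^{3/2}+w\le2/D$, estimates (5) and (6) give $H_i(t)\le\zeta e^{CD}$. The same bound holds for $H_i(-t)$.

Now take two patterns $s,s'$. A crossing passes through a site $v$ between the midpoints $v+s_v/2$ and $v+s'_v/2$, in an order which alternates with the parity of $v$. The sites of a crossing with end-to-end vector $\Delta$ thus contribute $\pm2\Delta_i$ to $\Phi_i(s)-\Phi_i(s')$.

Exchanging the two patterns along a crossing reverses this sign. It preserves the weights and the set of crossings. The average of $\cosh(t\Phi_i(s)-t\Phi_i(s'))$ over all such exchanges is therefore at least
$$\prod_{\text{crossings}}\cosh(2t\Delta_i)\ge2^{-2D}e^{2tY_i}.$$
Summing over the pairs of patterns, we obtain
$$\sum_{s,s'}W(s)W(s')e^{2tY_i}\le2^{2D}H_i(t)H_i(-t)\le\zeta^2e^{CD}.$$

Finally, dropping the consistency conditions between boxes in the definition of the norm gives
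$$\|e^{tY}\|\le\zeta^{-2}\sum_{s,s'}W(s)W(s')e^{tY}.$$
The inequality $e^{tY}\le e^{2tY_1}+e^{2tY_2}$ concludes the proof. $\square$

**Proof of Proposition 3.2.** Embed $U$ in a large torus whose side is a multiple of $2D$. Let $\sigma$ and $\sigma'$ be independent, with laws $\mathbb P_U^\xi$ and $\mathbb P$. Consider the edges of $\sigma\oplus\sigma'$ inside $U$, and let $\Gamma$ be the union of their components which meet $S$.

A *loose end* is a site of $\Gamma$ incident to an edge of $\sigma\oplus\sigma'$ leaving $U$. It is incident to exactly one edge of $\Gamma$. Let $J$ be the set of these edges of $\Gamma$, and let $j$ be the number of loose ends. We put $j_0=C_1LD^{2/3}|S|$, where the constant $C_1$ is chosen below.

*Few loose ends.* Define
$$\tau=(\sigma\oplus\Gamma)\setminus J,\qquad\tau'=(\sigma'\oplus\Gamma)\setminus J.$$
These are matchings, and $\tau$ has boundary condition $\xi$. The states of $\tau'$ in $S$ are those of $\sigma$. The product of the two weights has been multiplied by $w^{2|J|}$, and $|J|\le j$.

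From $(\tau,\tau')$ and $J$ one recovers $\sigma\oplus\sigma'$, hence $\Gamma$. One then recovers $(\sigma,\sigma')$ if one also knows which matching contained each edge of $J$. The edges of $J$ lie in a fixed set of $q\le CD|S|$ edges. When $j\le j_0$, the number of possibilities for these extra data is at most
$$\sum_{i\le j_0}\binom qi2^i\le(2D)^{j_0}(1+1/D)^q .$$
Consequently
$$\mathbb P_U^\xi\otimes\mathbb P\,(\sigma\in E,\ j\le j_0)\le(2D/w^2)^{j_0}e^{C|S|}\,\mathbb P(E).\tag{8}$$

*Many loose ends.* At each loose end, start from the midpoint of the edge leaving $U$, and follow $\Gamma$ up to the midpoint of the first edge entering $S$. The $j$ arcs so obtained have no site in common. Each is a concatenation of crossings, and its ends are at distance at least $D$. Hence
$$\sum_{B\in S^{+1}}Y(B)\ge jD.$$

The law of the states in $U$ under $\mathbb P_U^\xi$ is their law under $\mathbb P$, given that the set of dimers leaving $U$ is $\xi$. Let us bound the probability of this conditioning event. Let $r\le36D|S|$ be the number of edges leaving $U$. In any matching of $T$, delete the dimers touching these edges and insert $\xi$. This map is at most $5^{2r}$-to-one and multiplies the weight by at least $w^{4r}$. The event therefore has probability at least $e^{-CLD|S|}$.

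By the Cauchy–Schwarz and Markov inequalities, (5) and Lemma 3.3,
$$\mathbb P_U^\xi\otimes\mathbb P\,(\sigma\in E,\ j>j_0)\le e^{CLD|S|}\,\mathbb P(E)^{1/2}\,\big(e^{-tj_0D+CD|S|}\big)^{1/2}.\tag{9}$$
Since $tj_0D=C_1LD|S|$, the right side is at most $\mathbb P(E)^{1/2}$ when $C_1$ is large enough.

Adding (8) and (9) gives
$$\mathbb P_U^\xi(E)\le\exp\big(CL^2D^{2/3}|S|\big)\,\mathbb P(E)^{1/2}.$$
Our choice of $D$ ensures that $L^2D^{2/3}=o(\kappa)$. Finally, $\mathbb P(E)\le w^{|A|}\theta^{|A'|}$ by (5) and (6). $\square$

## 4 The gas of bricks at high fugacity

### 4.1 Sublattice order

The *lower density* of $A\subset\mathbb Z^2$ is $\liminf_{n}|A\cap[-n,n]^2|/(2n+1)^2$.

**Theorem 4.1.** *For every $m\ge2$ there is $z_0(m)$ with the following property. Let $z\ge z_0(m)$, and let $\mu$ be a periodic Gibbs measure at fugacity $z$. Then, $\mu$-almost surely, there is a class whose bricks cover a set of lower density at least*
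$$1-z^{-1/(4m+6)}.$$

### 4.2 Consequences of Theorem 4.1

For a class $\gamma$, let $O_\gamma$ be the event that the bricks of class $\gamma$ cover a set of lower density greater than $1/2$.

**Corollary 4.2.** *For $z$ large, there are $m^2$ mutually singular Gibbs measures $\mu_\gamma$, invariant under $m\mathbb Z^2$ and translates of one another, such that $\mu_\gamma(O_\gamma)=1$. Every translation preserving a periodic extremal Gibbs measure belongs to $m\mathbb Z^2$.*

**Proof.** We use three standard facts [7]. A translation-invariant Gibbs measure $\mu$ exists. Conditioning on a tail event preserves the Gibbs property. Extremal Gibbs measures are tail trivial.

The $O_\gamma$ are disjoint tail events, permuted transitively by the translations. By Theorem 4.1, each has probability $m^{-2}$ under $\mu$, and we take $\mu_\gamma=\mu(\cdot\mid O_\gamma)$. A periodic extremal measure is carried by a single $O_\gamma$, which gives the last assertion. $\square$

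For small $z$ the Gibbs measure is unique, by Dobrushin's criterion [5]. The gas of bricks thus has a phase transition for every $m\ge2$.

The ordered phases retain the disorder of random domino tilings. Recall that there is a unique translation-invariant law of maximal entropy on the perfect matchings of $\mathbb Z^2$, and that its entropy per site is $h$ (Burton & Pemantle [3], Sheffield [18]).

**Proposition 4.3.** *For each large $z$, let $\mu_z$ be an $m\mathbb Z^2$-invariant Gibbs measure with $\mu_z(O_0)=1$. As $z\to\infty$, $\mu_z$ converges weakly to the law of the domino tiling of maximal entropy, enlarged $m$ times. In particular, the densities of horizontal and of vertical bricks have the same limit.*

**Proof.** By Theorem 4.1 and invariance, a given point fails to be covered by a brick of class $0$ with probability at most $m^2z^{-1/(4m+6)}$. Every limit point is therefore carried by tilings of class $0$.

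Lemma 4.4 below shows that the trace has entropy per site at least $h-o(1)$ under $\mu_z$. Entropy is upper semicontinuous, so the trace of any limit point has entropy at least $h$. This identifies the limit. By uniqueness, the limiting law of the trace is invariant under exchange of the axes. $\square$

### 4.3 Proof of Theorem 4.1

We start with a reduction to finite volume. Let $n$ be a multiple of $2D$, and set
$$V=[0,n)^2,\qquad V^-=[2,n-2)^2,\qquad V^+=[-10D,n+10D)^2 .$$
The symbols $O(n)$ and $o(n^2)$ refer to $n\to\infty$ at fixed $z$. Let $\nu$ be the probability measure on $\Omega_{V^+}$ which gives a weight $z$ to each brick in $Q(V^+)$.

For a packing $\omega$, let $\omega^V\in\Omega_V$ consist of the bricks of $\omega$ contained in $Q(V)$, completed by $\omega^\circ$ outside $Q(V)$. The packings $\omega$ and $\omega^V$ have the same states and offsets on $V^-$. For every Gibbs measure $\mu$,
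$$\mu(\omega^V=\eta)\le e^{O(n)}\nu(\eta)\qquad\text{uniformly in }\eta\in\Omega_V.\tag{10}$$

To see this, let $\Xi(U)$ be the total weight of the packings contained in $Q(U)$, and let $k$ be the number of bricks of $\eta$ in $Q(V)$. A brick not contained in $Q(V)$ avoids $Q(V^-)$. By the Gibbs property, the left side of (10) is then at most $z^k/\Xi(V^-)$. On the other hand $\nu(\eta)\ge z^k/\Xi(V^+)$, and $\Xi(V^+)\le(1+z)^{O(n)}\,\Xi(V^-)$.

Small contours are controlled by the density of monomers.

**Lemma 4.4.** *Let $\varepsilon=w^{1/(2m+2)}$, and let $\mu$ be an $m\mathbb Z^2$-invariant Gibbs measure. A given site is a monomer with probability at most $C\varepsilon$, and the trace has entropy per site at least $h-C\varepsilon$.*

**Proof.** Fix a matching $\sigma$ of $V$ with $M$ monomers. A packing of $\Omega_V$ with trace $\sigma$ in $V$ is determined by its labeled special sites. These lie in $[-1,n)^2$, and there are at most $(2m+1)M$ of them by Lemma 2.3. The number of such packings is thus at most
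$$\varepsilon^{-(2m+1)M}(1+2m^2\varepsilon)^{(n+1)^2}.$$
Each has $\nu$-probability at most $w^M/Z_V(0)$, by comparison with the tilings of class $0$. Since $w\varepsilon^{-(2m+1)}=\varepsilon$, formulas (1) and (10) give
$$\mu\big(\omega^V\text{ has trace }\sigma\text{ in }V\big)\le\varepsilon^{M(\sigma)}\exp\big(-hn^2+C\varepsilon n^2+o(n^2)\big).\tag{11}$$
This proves the entropy bound, because the traces of $\omega$ and $\omega^V$ agree on $V^-$.

Now multiply (11) by $e^{M(\sigma)}$, sum over $\sigma$, and apply (7) with $x=e\varepsilon$. The number $M$ of monomers of $\omega^V$ satisfies $\mathbb E_\mu e^M\le\exp(C\varepsilon n^2+o(n^2))$. Jensen's inequality and invariance give the first assertion. $\square$

We turn to large contours. For $\omega\in\Omega_V$, call a box *bad* if it contains at least $\kappa$ special sites, or if it meets a contour of diameter at least $D$. Link two bad boxes when their distance is at most $4$, and call the resulting components *clusters*. For $r\ge1$, let $S_r(\omega)$ be the union of the clusters of diameter at least $r$.

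**Proposition 4.5.** *For every $r\ge1$ and every finite set $S$ of boxes,*
$$\nu\big(\omega\in\Omega_V,\ S_r(\omega)=S\big)\le e^{-\kappa|S|}.$$

**Proof.** We may assume that $S$ and the event are nonempty; then $S^{+4}\subset V^+$. We use the map $\Psi$ of Section 2.3 with $\Lambda=S^{+3}$. Split the family $\mathcal K$ into the contours which meet $S$, forming $\mathcal K_0$, and the others, forming $\mathcal K_1$. Let $X_0$ and $X_1$ be their sets of labeled special sites.

*Location of the contours.* The boxes met by a contour of diameter at least $D$ all belong to one cluster. So each contour of $\mathcal K_0$ either lies in $S$ or has diameter less than $D$. In both cases it lies in $S^{+1}$.

Suppose that some $K\in\mathcal K_1$ has diameter at least $D$. Its cluster is not in $S$, so it has diameter less than $r$ and avoids $S^{+4}$. The hull of $K$ meets $\mathcal C^{+3}$ for some cluster $\mathcal C\subset S$. The set $\mathcal C^{+3}$ is connected and disjoint from $K$, so it is contained in this hull. The cluster of $K$ then has diameter at least that of $\mathcal C$, hence at least $r$. This is a contradiction.

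The contours of $\mathcal K_1$ thus have diameter less than $D$, and lie in $S^{+4}\setminus S$. This set has at most $81|S|$ boxes, none of them bad. The number of possible values of $X_1$ is therefore at most
$$(1+2m^2D^2)^{81\kappa|S|}\le e^{C\kappa|S|\log D}.\tag{12}$$

*Probability of given $X_0,X_1$.* Let $A$ be the set of monomers of the contours of $\mathcal K_0$. Let $A'$ be the set of other sites which are the left or lower end of a jump of $u_{\mathcal K_0}$. For $v\in A'$, choose one such jump $\{v,v+d_v\}$ by a fixed rule. These objects are determined by $X_0$. The trace of $\omega$ belongs to the corresponding event $E$ of Proposition 3.2.

The pair $(X_0,X_1)$ determines $u_{\mathcal K}$. By Proposition 2.4, $\Psi$ is injective and preserves $\nu$-probabilities on the packings giving this pair. Put $U=S^{+2}$. Every image packing has its trace in $E$, and all its bricks meeting $Q(U)$ have class $0$.

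Condition $\nu$ on all bricks except those of class $0$ whose dimer lies inside $U$. This determines whether all bricks meeting $Q(U)$ have class $0$. When they do, the conditional law of the trace in $U$ is $\mathbb P_U^\xi$ for some $\xi$. Proposition 3.2, applied to $S^{+1}$, bounds the probability of the packings giving $(X_0,X_1)$ by
$$e^{9\kappa|S|}\big(w^{|A|}\theta^{|A'|}\big)^{1/2}\le e^{9\kappa|S|}\,\delta^{2|X_0|}\,\theta^{|A\cup A'|/2},\qquad\delta=w^{1/(16m+8)}.\tag{13}$$
Here we used $\sqrt w\le\theta$ and $|X_0|\le(2m+1)|A|$.

*Summation.* At least half of the boxes of $S$ are bad for the same reason. If it is the first reason, then $|X_0|\ge\kappa|S|/2$.

If it is the second, each of these boxes has at least $D/2$ sites of contours of $\mathcal K_0$ in the $3\times3$ array of boxes around it. These contours then have at least $D|S|/36$ sites in total. By (2), each such site is within distance $2$ of $A\cup A'$. Hence $|A\cup A'|\ge D|S|/900$.

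Since $D\ge L\kappa$, in both cases
$$\delta^{|X_0|}\,\theta^{|A\cup A'|/2}\le e^{-cL\kappa|S|}.$$
Furthermore,
$$\sum_{X_0}\delta^{|X_0|}\le(1+2m^2\delta)^{9D^2|S|}\le e^{|S|}.$$
By (12) and (13), the probability to be bounded is at most $\exp\big((C\log D-cL)\kappa|S|\big)$. As $\log D=O(\log L)$, this is at most $e^{-\kappa|S|}$ for large $z$. $\square$

**Proof of Theorem 4.1.** It is enough to show that, under every translation-invariant Gibbs measure $\mu$, the largest lower density of a class has expectation at least $1-z^{-1/(4m+6)}$. Indeed, the failure of the conclusion is a translation-invariant tail event. If it had positive probability under a periodic Gibbs measure, we could average the translates of this measure and condition on the event. The resulting invariant Gibbs measure would violate the bound on the expectation.

A cluster of diameter at least $r$ has more than $r/4$ boxes. There are at most $(80e)^j$ possible clusters of $j$ boxes containing a given box, and at most $n^2$ boxes can be bad. Proposition 4.5 therefore gives
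$$\mathbb E_\nu\big[e^{|S_r|}\,;\,\Omega_V\big]\le\exp\Big(n^2\sum_{j>r/4}(80e^{2-\kappa})^j\Big)\le\exp(n^2w^r).$$
By (10) and Jensen's inequality,
$$\mathbb E_\mu|S_r(\omega^V)|\le n^2w^r+O(n).$$

Let $v\in V$ be at distance at least $rD+5$ from the complement of $V$. Suppose that $v$ lies in a contour of $\omega$ of diameter at least $2rD$, possibly infinite. Then a path of incorrect sites leads from $v$ to distance $rD$. Stopped when it first reaches this distance, the path is also incorrect in $\omega^V$. So the box of $v$ belongs to $S_r(\omega^V)$. Summing over $v$ and letting $n\to\infty$, we find
$$\mu(0\text{ lies in a contour of diameter at least }2rD)\le D^2w^r.\tag{14}$$
In particular, all contours are almost surely finite.

A contour of diameter less than $2(r+1)D$ whose hull contains $0$ lies within distance $2(r+1)D$ of $0$. For contours of diameter less than $2D$ we use Lemmas 2.3 and 4.4, and for the others we use (14). The expected number of contours whose hull contains $0$ is thus at most
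$$CD^2\varepsilon+CD^4\sum_{r\ge1}r^2w^r\le w^{1/(2m+3)}=z^{-1/(4m+6)}.\tag{15}$$

Almost surely, then, each site belongs to finitely many hulls, and $\sum_Ku_K$ is well defined. It has the same increments as $u$, so $u-\sum_Ku_K$ equals a random constant $u_*$.

A site $v$ lying in no hull is not a monomer and satisfies $u(v)=u_*$. The square $Q_v-u_*$ is therefore part of a brick of class $-u_*$. By the ergodic theorem the set of these sites has a density, and by (15) its expectation is at least $1-z^{-1/(4m+6)}$. The bricks of class $-u_*$ cover a set of at least this lower density. $\square$

### 4.4 Comments

The inequality $\theta<1$ is what rules out sliding. It expresses the entropy lost by domino tilings along a line that no domino crosses. Tilings by squares suffer no such loss, in agreement with the columnar order proved in [8].

We have not shown that the $m^2$ measures of Corollary 4.2 are the only periodic phases. Nor have we shown that the two orientations have exactly the same density at finite $z$; Proposition 4.3 gives this only in the limit.

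The prediction of [16] for $m\times mk$ rectangles with $k\ge3$ remains open. The trace is then a packing of rods of length $k$. Section 3 does not extend to such rods, since it relies both on reflection positivity and on the decomposition of a symmetric difference into paths and cycles.

## 5 Appendix

### 5.1 Proof of Proposition 3.1

Give the vertical edges of $T$ weight $1$. Give the horizontal edge from $(x,y)$ to $(x+1,y)$ weight $e^{t}$ if $x$ is even, and $e^{-t}$ if $x$ is odd. Let $P_N(t)$ be the total weight of the perfect matchings.

For periodic weights, the free energy of the torus is the average of the logarithm of the modulus of the characteristic polynomial ([14]; Kenyon, Okounkov & Sheffield [15, Theorem 3.5]). Multiply the vertical weights by $i$ to obtain a Kasteleyn weighting. On a cell of two horizontally adjacent sites, the weighted adjacency operator has symbol
$$\begin{pmatrix}2i\cos\beta&e^t+e^{-t}e^{-2i\alpha}\\ e^t+e^{-t}e^{2i\alpha}&2i\cos\beta\end{pmatrix}.$$
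The determinant of the adjacency operator is, up to sign, the square of the Kasteleyn determinant. Hence
$$f(t):=\lim_{N\to\infty}\frac{\log P_N(t)}{N^2}=\frac1{4\pi^2}\int_0^\pi\!\!\int_0^\pi\log\big(4\cos^2\alpha+4\cos^2\beta+4\sinh^2t\big)\,d\alpha\,d\beta,$$
and $f(0)=h$. We have $\log(1+x)\le\frac43x^{3/4}$ for $x\ge0$, and $(\cos^2\alpha+\cos^2\beta)^{-3/4}$ is integrable. Therefore
$$f(t)-h\le C|t|^{3/2}\qquad(|t|\le2).\tag{16}$$

The reflected copies of $\mathbf 1_{s=0}$ force the empty matching. So
$$\|\mathbf 1_{s=0}\|=w\,Z_T(w)^{-1/N^2}\le w.$$

The reflected copies of $\mathbf 1_{s\ne e,\,s\ne0}$ force a perfect matching of $N/2$ disjoint circular ladders of length $N$. By the Fibonacci recursion, each ladder has at most $C\varphi^N$ perfect matchings, where $\varphi=(1+\sqrt5)/2$. Since $Z_T(w)\ge P_N(0)$, subadditivity gives
$$\limsup_N\|\mathbf 1_{s\ne e}\|\le\sqrt\varphi\,e^{-h}+w<0.951+w.$$
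This is less than $\theta$ for small $w$.

On perfect matchings, the reflected copies of $\exp(t\langle s,e\rangle)$ produce the edge weights above, with parameter $\pm2t$, up to an exchange of the axes. Hence
$$\limsup_N\big\|\exp(t\langle s,e\rangle)\big\|\le e^{f(2t)-h}+w,$$
and (16) completes the proof of (6).

Finally, take the monomer weight equal to $x$. The inequality $1\le\|\mathbf 1_{s\ne0}\|+\|\mathbf 1_{s=0}\|$ reads
$$Z_T(x)^{1/N^2}\le P_N(0)^{1/N^2}+x.$$
If $n$ divides $N$, then $Z_{[0,n)^2}(x)^{N^2/n^2}\le Z_T(x)$. Letting $N\to\infty$ gives (7). $\square$
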